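\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\en}{\mathbb N}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ca}{\operatorname{ca}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On the $1$-Schur property of duals to subspaces of $c_0(\Gamma)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the theorem of Kalenda and Spurn\'y that the dual of every subspace of $c_0(\Gamma)$ has the $1$-Schur property. Its tools are the Hahn--Banach theorem, dominated convergence and the Banach--Alaoglu theorem. The method also applies to subspaces of $K(\ell_p)$, $1<p<\infty$, with the Dunford--Pettis property, where it lowers their constant from $4$ to $1$.
\end{abstract}
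\maketitle

\section{The main result}

The \emph{Schur property} of a Banach space $E$ means that weakly Cauchy sequences in $E$ are norm Cauchy. To quantify it, Kalenda and Spurn\'y \cite{qschur} compared two numbers attached to a bounded sequence $(u_k)$ in $E$:
\[
\ca(u_k)=\inf_{n\in\en}\diam\{u_k:k\ge n\},\qquad
\delta(u_k)=\sup_{u^*\in B_{E^*}}\ca\bigl(u^*(u_k)\bigr).
\]
The space $E$ has the \emph{$C$-Schur property} if $\ca(u_k)\le C\delta(u_k)$ for all such sequences. The inequality $\delta(u_k)\le\ca(u_k)$ always holds, so the $1$-Schur property says that the two numbers coincide. This was proved for $\ell_1$ in \cite[Theorem~1.3]{qschur} and extended in \cite[Theorem~1.1]{KS} as follows. The set $\Gamma$ is arbitrary, and the scalars may be real or complex.

\begin{thm}[Kalenda and Spurn\'y]\label{t:main}
For every subspace $X$ of $c_0(\Gamma)$, the dual $X^*$ has the $1$-Schur property.
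\end{thm}

The proof in \cite{KS} starts from property $(m_1^*)$, that is, from the identity
\[
\limsup\|x^*+x_n^*\|=\|x^*\|+\limsup\|x_n^*\|
\]
for $x^*\in X^*$ and weak$^*$ null sequences $(x_n^*)$. This is obtained from a duality theorem of Kalton and Werner \cite{KW} by separable reduction. It is followed by an estimate of distances to finite-dimensional subspaces, a gliding hump construction in $X$, and a computation in $X^{***}$ based on the $\ell_1$-decomposition of $\ell_\infty(\Gamma)^*$.

The closest earlier work, and the only simplification known to me, is due to Kalenda \cite[Section~6]{K}. His criterion \cite[Proposition~6.4]{K} takes a variant of $(m_1^*)$ as its hypothesis. It yields the $1$-Schur property and also the $1$-strong Schur property, which is a lower $\ell_1$-estimate for arbitrary linear combinations of a subsequence.

The proof below has two steps. The first derives the required additivity of the norm from one chain of inequalities, without the Kalton--Werner theorem or separable reduction. The second estimates a single sum at each stage of an induction, with all coefficients equal to $1$. It needs no $\ell_1$-basic sequence, no uniformity in the coefficients and no summable sequence of errors. (I rely on the statement of Kalenda's criterion as reproduced in \cite{NPS} and have not seen its proof, so I claim no priority for the second step.)

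The only lemma is a form of $(m_1^*)$, so its statement is known. Its proof combines the simplest case of the Brezis--Lieb lemma \cite{BL} with norm-preserving extensions, a familiar device in the study of weak$^*$ Kadec--Klee properties (see, e.g., \cite{HT}).

\begin{lemma}\label{l:add}
If $X$ is a subspace of $c_0(\Gamma)$, then every bounded sequence in $X^*$ has a subsequence $(\varphi_n)$ which weak$^*$ converges to some $\varphi\in X^*$ and satisfies
\[
\|\varphi_n\|-\|\varphi_n-\varphi\|\to\|\varphi\|.
\]
\end{lemma}

\begin{proof}
Extend each term $\varphi_n$ of the given sequence to $f_n\in c_0(\Gamma)^*=\ell_1(\Gamma)$ with $\|f_n\|=\|\varphi_n\|$. The union of the supports of the $f_n$ is countable, so after passing to a subsequence $(f_n)$ converges pointwise to some $f$. As $(f_n)$ is bounded, $f\in\ell_1(\Gamma)$ and $f_n\to f$ weak$^*$. Hence $\varphi_n\to\varphi:=f|_X$ weak$^*$.

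The functions $|f_n|-|f_n-f|$ tend pointwise to $|f|$ and are bounded in absolute value by $|f|$. By dominated convergence, $\|f_n\|-\|f_n-f\|\to\|f\|$. Since restriction to $X$ does not increase norms,
\[
\|\varphi\|\ge\|\varphi_n\|-\|\varphi_n-\varphi\|\ge\|f_n\|-\|f_n-f\|\to\|f\|\ge\|\varphi\|.\qedhere
\]
\end{proof}

The theorem now follows from a folklore observation: if the triangle inequality for a sum of functionals is almost an equality, then a vector which almost norms the sum almost norms every part of it.

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $(x_n^*)$ be a bounded sequence in $X^*$, put $c=\ca(x_n^*)$ and fix $\ep>0$. For each $n$ choose $p_n,q_n\ge n$ such that $\varphi_n=x_{p_n}^*-x_{q_n}^*$ satisfies $\|\varphi_n\|>c-\ep$. By Lemma~\ref{l:add} we may pass to a subsequence and write $\varphi_n=\varphi+\psi_n$, where $(\psi_n)$ is weak$^*$ null.

We choose indices $0=n_0<n_1<n_2<\cdots$ such that the sums $s_k=\varphi+\sum_{i=1}^k\psi_{n_i}$ satisfy
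\begin{equation}\label{e:sum}
\|s_k\|>\|\varphi\|+\sum_{i=1}^k\|\psi_{n_i}\|-\ep.
\end{equation}
For $k=0$ this is trivial. Suppose it holds for $k$. The sequence $(s_k+\psi_n)_n$ weak$^*$ converges to $s_k$, so by Lemma~\ref{l:add} the difference $\|s_k+\psi_n\|-\|\psi_n\|$ tends to $\|s_k\|$ along a subsequence. It therefore exceeds the right-hand side of \eqref{e:sum} for some $n=n_{k+1}>n_k$. This is \eqref{e:sum} for $k+1$.

Pick $x_k\in B_X$ such that $\Re s_k(x_k)$ exceeds the right-hand side of \eqref{e:sum}. For $1\le j\le k$, subtracting the inequalities $\Re\psi_{n_i}(x_k)\le\|\psi_{n_i}\|$ with $1\le i\le k$, $i\ne j$, leaves
\[
\Re\varphi_{n_j}(x_k)>\|\varphi\|+\|\psi_{n_j}\|-\ep\ge\|\varphi_{n_j}\|-\ep>c-2\ep.
\]
Hence a weak$^*$ cluster point $x^{**}\in B_{X^{**}}$ of $(x_k)$ satisfies $\Re x^{**}(\varphi_{n_j})\ge c-2\ep$ for every $j$. Thus $|x^{**}(x_{p_n}^*)-x^{**}(x_{q_n}^*)|\ge c-2\ep$ for infinitely many $n$. Since $p_n,q_n\ge n$, we get $\delta(x_n^*)\ge c-2\ep$, and it remains to let $\ep\to0$.
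\end{proof}

\section{Subspaces of $K(\ell_p)$ with the Dunford--Pettis property}

The last proof used nothing about $X$ except the conclusion of Lemma~\ref{l:add}. As a by-product, we apply it to subspaces of $K(\ell_p)$, the space of compact operators on $\ell_p$. The \emph{Dunford--Pettis property} of $X$ means that weakly compact operators defined on $X$ send weakly Cauchy sequences to norm convergent ones.

Saksman and Tylli \cite{ST} showed that a closed subspace of $K(\ell_p)$, $1<p<\infty$, with this property embeds into $c_0$. By estimating the distortion of the embedding, Kalenda and Spurn\'y \cite[Theorem~4.1]{KS} deduced that its dual has the $4$-Schur property. Checking the conclusion of Lemma~\ref{l:add} directly avoids the embedding and gives the optimal constant. The idea of using compactness of the row and column maps on $X$ comes from \cite{brown} and \cite{ST}.

\begin{thm}\label{t:kop}
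If $1<p<\infty$ and a closed subspace $X$ of $K(\ell_p)$ has the Dunford--Pettis property, then $X^*$ has the $1$-Schur property.
\end{thm}

\begin{proof}
Let $P_m$ be the projection of $\ell_p$ onto the first $m$ coordinates and let $Q_m=I-P_m$. For $T\in K(\ell_p)$ put
\[
C_mT=P_mTP_m,\qquad S_mT=Q_mTQ_m,\qquad R_mT=T-S_mT=P_mT+Q_mTP_m.
\]
If $\|A\|,\|B\|\le1$, the block diagonal operator $C_mA+S_mB$ has norm at most $1$. Therefore
\begin{equation}\label{e:block}
\|g\circ C_m\|+\|g\circ S_m\|\le\|g\|,\qquad g\in K(\ell_p)^*.
\end{equation}

The dual of $K(\ell_p)$ is the separable space of nuclear operators, so bounded sequences in $X$ have weakly Cauchy subsequences. By the Dunford--Pettis property, every operator from $X$ into a reflexive space is then compact. The maps $T\mapsto P_mT$ and $T\mapsto TP_m$ take values in spaces isomorphic to $(\ell_p^*)^m$ and $(\ell_p)^m$, respectively. Hence $R_m(B_X)$ is relatively norm compact.

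Let $(\varphi_n)$ be a bounded sequence in $X^*$, with norm-preserving extensions $f_n\in K(\ell_p)^*$. As $K(\ell_p)$ is separable, we may pass to a subsequence such that $f_n\to f$ weak$^*$. Put $\varphi=f|_X$ and fix $m$. Then $f_n-f\to0$ uniformly on $R_m(B_X)$, so \eqref{e:block} gives, as $n\to\infty$,
\begin{align*}
\|\varphi_n-\varphi\|&\le\|f_n\circ S_m\|+\|f\circ S_m\|+o(1)\\
&\le\|\varphi_n\|-\|f_n\circ C_m\|+\|f\|-\|f\circ C_m\|+o(1).
\end{align*}
Since $C_m$ has finite rank, $\|f_n\circ C_m\|\to\|f\circ C_m\|$. Consequently,
\[
\liminf_n\bigl(\|\varphi_n\|-\|\varphi_n-\varphi\|\bigr)\ge2\|f\circ C_m\|-\|f\|.
\]
Now $\|C_m\|\le1$ and $C_mT\to T$ in norm for every $T\in K(\ell_p)$. So the right-hand side tends to $\|f\|\ge\|\varphi\|$ as $m\to\infty$. Together with the triangle inequality, this yields $\|\varphi_n\|-\|\varphi_n-\varphi\|\to\|\varphi\|$. Thus $X$ satisfies the conclusion of Lemma~\ref{l:add}, and the proof of Theorem~\ref{t:main} applies without change.
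\end{proof}

\end{document}
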